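\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[2]{\par\medskip\noindent\underline{Step #1}: \textit{#2}\par\smallskip}

\begin{document}
\allowdisplaybreaks

\title[Scattering below the critical power]{Scattering solutions of a cubic Helmholtz system below the critical power}
\author{Claude}
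\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35J05, Secondary: 35B45, 35P25, 78A60}
\keywords{Nonlinear Helmholtz system, stationary scattering, critical power, a priori bounds}

\begin{abstract}
We solve the stationary scattering problem for the cubic Helmholtz system
\[
\begin{cases}
-\Delta u-\mu u=(|u|^2+b|v|^2)u &\text{on }\R^3,\\
-\Delta v-\nu v=(|v|^2+b|u|^2)v &\text{on }\R^3
\end{cases}
\]
for incident waves that need not be small or symmetric. A solution exists for every $C^2$ incoming far field whose power lies below the threshold given by the sharp Gagliardo--Nirenberg inequality in the plane. For the scalar focusing equation this threshold is the mass of the Townes ground state, the critical power of nonlinear optics. For incident waves of arbitrary power we prove that a priori bounds can only fail if at least the critical mass concentrates in a single direction at infinity.
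\end{abstract}

\maketitle

\section{Introduction and main results}

Monochromatic light in a self-focusing Kerr medium is modelled by the equation
\begin{equation}\label{h}\tag{h}
-\Delta u-\mu u=|u|^2u\qquad\text{on }\R^3,
\end{equation}
and two interacting waves by the system
\begin{equation}\label{H}\tag{H}
\begin{cases}
-\Delta u_1-\mu u_1=(|u_1|^2+b|u_2|^2)u_1 &\text{on }\R^3,\\
-\Delta u_2-\nu u_2=(|u_2|^2+b|u_1|^2)u_2 &\text{on }\R^3.
\end{cases}
\end{equation}
Here $\mu,\nu>0$ and $b\in\R$ are fixed, and the unknowns are complex-valued. The basic question about these equations is whether a given wave coming in from infinity produces a solution whose remaining part is outgoing. We answer it for all sufficiently regular incident waves below the critical power for self-focusing.

We first recall what is known. Ev\'equoz and Weth \cite{EW} found real standing waves by a dual variational method, which Mandel and Scheider \cite{MS1} carried over to systems. This method does not allow one to prescribe the incident wave. Radial solutions of every size were obtained in \cite{MMP}. In \cite{MS2}, the starting point of the present work, Mandel and Scheider constructed global continua of radial solutions of \eqref{H} with prescribed asymptotic phases. There, radial symmetry supplies the decay and compactness on which the global theory rests.

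Without symmetry, the far field of a solution of \eqref{h} has so far been prescribed only under a smallness condition. The first such result is due to Guti\'errez \cite{G}. Other nonlinearities are treated in \cite{GHSZ,M}, and in the recent preprint \cite{SS} smallness is measured in a weaker angular norm. All these solutions are small and come from the contraction principle. Chen, Ev\'equoz and Weth \cite{CEW} introduced degree theory in order to reach large incident waves. For superlinear equations they obtained the necessary a priori bounds when the coefficient of the nonlinearity is defocusing and has a support of small diameter. We know of no such bounds for large nonradial waves in the focusing case. Solvability in this regime is a long-standing question in optics; see the discussion in \cite{BFT}.

\medskip

The expected threshold comes from the paraxial approximation $u=e^{i\sqrt\mu x_3}\Psi$, which replaces \eqref{h} by the cubic Schr\"odinger equation in the plane, with $x_3$ as time. Let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^3$ in $H^1(\R^2)$ and put
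\[
M_c:=\int_{\R^2}Q^2\approx 11.7 .
\]
This is the critical power of Chiao, Garmire and Townes \cite{CGT}. Weinstein \cite{We} proved the sharp inequality
\begin{equation}\label{GN}
\int_{\R^2}|\Psi|^4\le\frac{2}{M_c}\int_{\R^2}|\Psi|^2\int_{\R^2}|\nabla\Psi|^2
\end{equation}
and deduced global existence for masses below $M_c$. Such solutions scatter \cite{Do}, whereas blow-up solutions concentrate at least the mass $M_c$, see \cite{MT} for the radial case. Our two theorems are counterparts of these results for the Helmholtz equation itself. They do not follow from the Schr\"odinger theory. The incident wave may come from all directions, the equation allows reflected and evanescent waves, and there is no well-posed evolution in any variable.

\medskip

To state the results we write $U=(u_1,u_2)$, $k_1=\sqrt\mu$, $k_2=\sqrt\nu$ and $K=\operatorname{diag}(k_1,k_2)$. We give $\C^2$ the real inner product $A\cdot B=\Re(A_1\overline{B_1}+A_2\overline{B_2})$. Then \eqref{H} reads $-\Delta U-K^2U=N(U)$, where $N$ is the gradient of
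\[
W(U):=\tfrac14\big(|u_1|^4+|u_2|^4+2b|u_1|^2|u_2|^2\big).
\]
The symbols $\ip{\cdot}{\cdot}$ and $\norm{\cdot}$ without index refer to $L^2(\Sp)$. For $g\in C^2(\Sp,\C^2)$ the Herglotz wave
\[
\Phi_g(x):=\frac{K}{2\pi i}\int_{\Sp}e^{-iK\,x\cdot\omega}g(\omega)\,d\omega
\]
behaves like $r^{-1}\big(e^{-iKr}g(\omega)-e^{iKr}g(-\omega)\big)$ at $x=r\omega$ for large $r$. Thus $g$ is its incoming far field, and $\norm{g_j}^2$ is the \emph{power} of its $j$-th component. Let $\cR$ be the convolution with the outgoing kernel $e^{iK|x|}/(4\pi|x|)$. As in \cite{G}, a \emph{scattering solution with datum $g$} is a solution of
\begin{equation}\label{S}\tag{S}
U=\Phi_g+\cR N(U),\qquad U\in L^4(\R^3,\C^2).
\end{equation}
Such a function is a smooth solution of \eqref{H}, and $U-\Phi_g$ satisfies Sommerfeld's radiation condition in the mean.

For $0<\kappa<1$ let $\cM_\kappa$ be the set of pairs $m\in[0,\infty)^2$ such that
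\[
2\int_{\R^2}W(\Psi)\le(1-\kappa)\int_{\R^2}|\nabla\Psi|^2
\]
for all $\Psi\in H^1(\R^2,\C^2)$ with $\int|\Psi_j|^2\le m_j+\kappa$, $j=1,2$. We call $m$ \emph{subcritical} if it belongs to some $\cM_\kappa$. By \eqref{GN} and the Cauchy--Schwarz inequality, this holds if
\begin{equation}\label{explicit}
m_1,m_2<M_c\quad\text{and}\quad(M_c-m_1)(M_c-m_2)>\max\{b,0\}^2\,m_1m_2 .
\end{equation}
Testing with multiples of $Q$ shows that $m_1,m_2<M_c$ is always necessary, and that \eqref{explicit} is necessary if $b\le0$, $m_1=m_2$ or $m_1m_2=0$.

\begin{thm}\label{thm1}
Let $g\in C^2(\Sp,\C^2)$ and assume that $(\norm{g_1}^2,\norm{g_2}^2)$ is subcritical. Then there is a scattering solution with datum $g$. Moreover:
\begin{itemize}
\item[(i)] All scattering solutions with data $tg$, $0\le t\le1$, satisfy
\begin{equation}\label{bound}
\norm{U}_{L^\infty(\R^3)}+\sup_{R\ge0}\,(1+R)^{1/4}\norm{U}_{L^4(|x|\ge R)}\le C
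\end{equation}
with one constant $C$. The pairs $(t,U)$ form a compact subset of $[0,1]\times L^4$, and a connected part of it joins $(0,0)$ to $\{1\}\times L^4$.
\item[(ii)] Let $g$ be invariant under a group $G\subset O(3)$ all of whose orbits in $\Sp$ have at least $d$ points. Then the same conclusions hold in the class of $G$-invariant solutions under the weaker assumption that $\frac1d(\norm{g_1}^2,\norm{g_2}^2)$ is subcritical.
\end{itemize}
In particular, the scattering problem for \eqref{h} is solvable for every $g\in C^2(\Sp,\C)$ with $\norm g^2<M_c$.
\end{thm}

The second theorem makes no assumption on the power. It says that self-focusing into a ray is the only possible obstruction.

\begin{thm}\label{thm2}
Let $U_n$ be scattering solutions whose data $g_n$ are bounded in $C^2$. Assume that \eqref{bound} does not hold uniformly in $n$, for instance that $\norm{U_n}_{L^4}\to\infty$. Then, along a subsequence, there are radii $r_n\to\infty$ and caps $\Sigma_n\subset\Sp$ with radii tending to $0$ such that the limits
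\[
m_j:=\lim_{n\to\infty}\int_{r_n\Sigma_n}|u_{n,j}|^2\,dS\le\limsup_{n\to\infty}\norm{g_{n,j}}^2\qquad(j=1,2)
\]
exist and $(m_1,m_2)$ is not subcritical. For \eqref{h} this means $m_1\ge M_c$.

If some $g\in C^2(\Sp,\C^2)$ admits no scattering solution, then there is such a sequence with $g_n=t_ng$, $0\le t_n\le1$.
\end{thm}

\begin{rmk}
\begin{itemize}
\item[(a)] The solutions are fully nontrivial if $g_1,g_2\ne0$, and they are nonradial if $g$ is not constant. The rate in \eqref{bound} is that of the function $1/|x|$.
\item[(b)] By (ii), the threshold for \eqref{h} rises to $2M_c$ for even data and to $12M_c$ for icosahedral data. For $G=O(3)$ one may take any $d$, so there is no restriction on the power. This agrees with the radial theory of \cite{MMP,MS2}.
\item[(c)] For every $\lambda>0$ the beam $\lambda Q(\lambda x_1,\lambda x_2)\,e^{i\sqrt{\mu+\lambda^2}\,x_3}$ solves \eqref{h}, does not decay, and has mass exactly $M_c$ on each plane $x_3=\mathrm{const}$. We therefore expect that $M_c$ cannot be increased in Theorem~\ref{thm1}. We do not prove this, since these beams are not scattering solutions. We also make no claim about uniqueness, or about data that are only in $L^2(\Sp)$.
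\end{itemize}
\end{rmk}

The proof compares $U$ with the prescribed incoming wave on large spheres. We use a weighted identity of the kind known from the linear radiation condition \cite{IS} and from the $r^p$-method \cite{DR}. It turns the coercivity provided by \eqref{GN} into decay. However, its error term, which describes the action of the outgoing wave on the incoming one, has the same size as the main term. The central point of the paper is to gain a small factor here. We split a shell of radius $R$ into tubes of width $R^{1/2}$. The tubes with large energy are so few that they can be cut out of the incoming wave. In the others a Liouville theorem forces the field to be weak.

Section~\ref{sec2} collects the identities and auxiliary estimates. Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~\ref{sec3} and~\ref{sec4}. The results of Section~\ref{sec2} are proved in Section~\ref{sec5}.

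\section{Identities on spheres. Auxiliary results}\label{sec2}

All constants may depend on $\mu,\nu,b$. We write $\nabla_\tau$ for the part of the gradient in $\R^3$ that is tangent to the spheres $|x|=r$. For functions on $\Sp$, the symbols $\nabla$ and $\Delta$ denote the spherical gradient and Laplacian.

\subsection{The resolvent}

We use the following known facts, see \cite{KRS}, \cite[Theorems 6--8]{G} and \cite[Section 1]{CEW}. The operator $\cR:L^{4/3}(\R^3)\to L^4(\R^3)$ is bounded. For $F\in L^{4/3}$, the function $V=\cR F$ solves $-\Delta V-K^2V=F$ and satisfies
\begin{equation}\label{somm}
\sup_{R\ge1}\frac1R\int_{B_R}|V|^2<\infty,\qquad
\lim_{R\to\infty}\frac1R\int_{B_R}\big(|\partial_rV-iKV|^2+|\nabla_\tau V|^2\big)=0 .
\end{equation}
By stationary phase, $|\Phi_g|+|\nabla\Phi_g|\le C\norm g_{C^2}(1+|x|)^{-1}$, and
\begin{equation}\label{herg}
\norm{r(\partial_r-iK)\Phi_g(r\,\cdot)+2iKe^{-iKr}g}+\norm{r\nabla_\tau\Phi_g(r\,\cdot)}\to0\qquad(r\to\infty).
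\end{equation}
We need a version of the $L^4$ bound with decay between distant shells. Put $\Omega_0=B_1$ and $\Omega_i=\{2^{i-1}\le|x|<2^i\}$ for $i\ge1$.

\begin{prop}\label{p_res}
For $F\in L^{4/3}(\R^3,\C^2)$ and $i\ge0$,
\[
\norm{\cR F}_{L^4(\Omega_i)}\le C\sum_{j\ge0}2^{-|i-j|/4}\norm F_{L^{4/3}(\Omega_j)} .
\]
\end{prop}

\subsection{Two properties of entire solutions}

We use the energy density
\[
e:=\tfrac14\big(|\nabla U|^2+3|KU|^2\big).
\]
Since the nonlinearity is Sobolev subcritical, a local $L^4$ bound for a solution of \eqref{H} gives interior bounds for all its derivatives. From $H^1\subset L^6$ and $H^2\subset L^\infty$ we also get
\begin{equation}\label{ell}
|U(x)|\le C(a+a^3),\qquad\text{where } a^2=\int_{B_1(x)}e .
\end{equation}

\begin{prop}\label{p_entire}
There are $c>0$ and $\sigma\in(0,1)$ such that the following holds for every smooth solution $U$ of \eqref{H}.
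\begin{itemize}
\item[(a)] $\int_{B_\rho(x)}e\ge c\rho^\sigma\int_{B_1(x)}e$ for all $x\in\R^3$ and $\rho\ge1$.
\item[(b)] If $\int_{\R^3}\big(|\partial_1U|^2+|\partial_2U|^2+|\partial_3U-iKU|^2+|U|^4\big)<\infty$, then $U=0$.
\end{itemize}
\end{prop}

\subsection{The radiation defect}

Let $U$ be a scattering solution with datum $g\in C^2$. For $r>0$ we define functions on $\Sp$ by
\[
w(r):=rU(r\,\cdot),\quad \gamma(r):=e^{-iKr}g,\quad y:=w-\gamma,\quad p:=y'-iKy,
\]
where a prime denotes $\partial_r$. So $y$ is what remains after removing the incoming wave, and $p$ measures its failure to be outgoing. We have $w'=iKw-2iKγ+p$, and \eqref{H} becomes
\begin{equation}\label{ode}
p'+iKp=w''+K^2w=-r^{-2}\big(\Delta w+N(w)\big).
\end{equation}
Inserting $w=y+\gamma$ and $w'=iK(y-\gamma)+p$ gives the pointwise identity
\begin{equation}\label{flux}
k_j\big(|y_j|^2-|g_j|^2\big)=\Im(\overline{w_j}w_j')-\Im(\overline{w_j}p_j)\qquad(j=1,2).
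\end{equation}
We introduce the following functions of $r$:
\begin{align*}
H&:=\norm{\nabla w}^2-2\int_{\Sp}W(w), & \ell&:=4\ip{p}{iK\gamma},\\
E&:=\norm{w'}^2+\norm{Kw}^2-r^{-2}H, & D&:=\norm p^2-r^{-2}H,\\
Y&:=\int_r^\infty 2s^{-3}H(s)\,ds, & \xi&:=\norm p^2+r^{-2}\norm{\nabla w}^2 .
\end{align*}

\begin{prop}\label{p_id}
Let $U$ be a scattering solution with datum $g\in C^2$.
\begin{itemize}
\item[(a)] $\norm{y_j}\le\norm{g_j}+\norm{p_j}/k_j$ for $j=1,2$ and all $r>0$.
\item[(b)] The integral defining $Y$ converges absolutely, and
\[
E=4\norm{Kg}^2-Y,\qquad D=\ell-Y .
\]
\item[(c)] We have $\ell(r)\to0$ as $r\to\infty$. With a constant depending on $U$,
\[
\int_r^\infty|\ell'|\le C_Ur^{-1/4}\quad\text{and}\quad D(r)\le C_Ur^{-1/4}\qquad(r\ge1).
\]
\item[(d)] There are $C,\rho_0$, independent of $U$ and $g$, with the following property. If $R\ge\rho_0$, $A\ge0$ and $E\le A$ on $[R,\infty)$, then $\int_{B_\rho}e\le CA\rho$ for all $\rho\ge R$.
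\end{itemize}
\end{prop}

\subsection{Coercivity on the sphere}

The sets $\cM_\kappa$ are bounded and increase as $\kappa$ decreases. Directly from their definition,
\begin{equation}\label{open}
m\in\cM_\kappa,\quad 0\le\tilde m_j\le m_j+\kappa/2\ \ (j=1,2)\qquad\Longrightarrow\qquad\tilde m\in\cM_{\kappa/2}.
\end{equation}
We call $y\in L^2(\Sp,\C^2)$ \emph{$\kappa$-subcritical} if $(\int_\Sigma|y_1|^2,\int_\Sigma|y_2|^2)\in\cM_\kappa$ for every cap $\Sigma$ of radius $\kappa$.

\begin{prop}\label{p_GN}
For $\kappa\in(0,1)$ and $\Gamma>0$ there is $C$ such that
\[
\norm{\nabla w}^2\le C\Big(\norm{\nabla w}^2-2\int_{\Sp}W(w)+C\Big)
\]
whenever $w=y+\gamma$, where $y\in H^1(\Sp,\C^2)$ is $\kappa$-subcritical and $\norm\gamma_{C^1}\le\Gamma$.
\end{prop}

\section{Proof of Theorem~\ref{thm1}}\label{sec3}

Both theorems rest on one a priori estimate. Its hypothesis is the nonconcentration condition
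\begin{equation}\label{N}\tag{$N_\kappa$}
r\ge1/\kappa\ \text{ and }\ \norm{p(r)}\le\kappa\qquad\Longrightarrow\qquad y(r)\text{ is $\kappa$-subcritical}.
\end{equation}
Nothing is assumed about the radii at which $p$ is large.

\begin{prop}\label{p_main}
For $\kappa\in(0,1)$ and $\Gamma>0$ there is $C$ such that \eqref{bound} holds for all scattering solutions with $\norm g_{C^2}\le\Gamma$ that satisfy \eqref{N}.
\end{prop}

\subsection*{Proof of Proposition~\ref{p_main}}

Constants may now depend on $\kappa$ and $\Gamma$, but not on $U$. By Proposition~\ref{p_id}\,(a),
\begin{equation}\label{wp}
\norm w+\norm{w'}\le C(1+\norm p).
\end{equation}

We will twice cut holes into the incoming wave. Suppose we are given $n$ caps of radius at most $C\rho^{-1/2}$. By mollifying a characteristic function we obtain $\chi\in C^\infty(\Sp,[0,1])$ that vanishes on these caps and satisfies
\[
\norm{1-\chi}+\rho^{-1/2}\norm{\nabla\chi}+\rho^{-1}\norm{\Delta\chi}\le C(n/\rho)^{1/2}.
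\]
We split $\ell=\ell_1+\ell_2$, where $\ell_2:=4\ip p{iK\chi\gamma}=4\ip{e^{iKr}p}{iK\chi g}$. Then, using \eqref{ode},
\begin{equation}\label{split}
\begin{gathered}
|\ell_1|\le C(n/\rho)^{1/2}\norm p,\qquad
\norm{\Delta(\chi g)}\le C+C\rho\,(n/\rho)^{1/2},\\
\ell_2'=-4r^{-2}\ip{\Delta w+N(w)}{iK\chi\gamma}.
\end{gathered}
\end{equation}

\step{1}{Linear growth of the energy and a lower bound for $H$.}

We show that there is $R_0$ such that
\begin{equation}\label{morrey}
H(r)\ge-C\quad\text{and}\quad\int_{B_r}e\le Cr\qquad\text{for all }r\ge R_0 .
\end{equation}
Let $R_0\ge\max\{4,\rho_0,1/\kappa\}$ be large. The constants in this step do not depend on it. Suppose that $R\ge R_0$ and
\begin{equation}\label{boot}
Y\ge-\kappa^2/2\quad\text{on }[R,\infty).
\end{equation}
By Proposition~\ref{p_id}\,(b) and (d), $\int_{B_\rho}e\le C\rho$ for $\rho\ge R$. In particular the mean of $\norm w^2+\norm p^2$ over $[\rho,4\rho]$ is bounded.

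Fix $\rho\ge R$ and put $\theta=\sigma/8$. Consider the points $x$ with $\rho\le|x|\le4\rho$ and $|U(x)|>\rho^{-\theta}$. By \eqref{ell} and Proposition~\ref{p_entire}\,(a), each of them satisfies
\[
\int_{B_{\sqrt\rho}(x)}e\ge c\rho^{\sigma/2-2\theta}=c\rho^{2\theta}.
\]
A $2\sqrt\rho$-separated set of such points therefore has at most $C\rho^{1-2\theta}$ elements. So the directions $x/|x|$ of all these points are covered by $n\le C\rho^{1-2\theta}$ caps of radius $C\rho^{-1/2}$. Take the corresponding $\chi$. Where $\chi>0$ we have $|w|\le4\rho^{1-\theta}$ for $\rho\le r\le4\rho$. Hence \eqref{split} gives $|\ell_1|\le C\rho^{-\theta}\norm p$ and
\[
\int_\rho^{4\rho}|\ell_2'|\,dr\le C\rho^{-2}\int_\rho^{4\rho}\rho^{1-\theta}\big(\norm w+\norm w^2\big)\,dr\le C\rho^{-\theta}.
\]
It follows that
\[
|\ell(s)-\ell(s')|\le C\rho^{-\theta}\big(1+\norm{p(s)}+\norm{p(s')}\big)\qquad\text{for }s,s'\in[\rho,4\rho].
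\]
For $r\ge R$, the means of $\ell$ over $[2^ir,2^{i+1}r]$ and $[2^{i+1}r,2^{i+2}r]$ thus differ by at most $C(2^ir)^{-\theta}$. These means tend to $0$ by Proposition~\ref{p_id}\,(c). Summing over $i\ge0$, we find
\[
|\ell(r)|\le Cr^{-\theta}\big(1+\norm{p(r)}\big)\qquad(r\ge R).
\]

Now let $r\ge R$ and $H(r)\le0$. Then
\[
\norm p^2\le D=\ell-Y\le CR_0^{-\theta}(1+\norm p)+\kappa^2/2 .
\]
So $\norm{p(r)}\le\kappa$ if $R_0$ is large, and \eqref{N} and Proposition~\ref{p_GN} yield $H(r)\ge-C$. This bound therefore holds for all $r\ge R$, and it implies
\begin{equation}\label{Ylow}
Y(r)\ge-Cr^{-2}\qquad(r\ge R).
\end{equation}
For large $R_0$ this is a strict improvement of \eqref{boot}. Since $Y$ is continuous and tends to $0$, it follows that \eqref{boot} holds with $R=R_0$. This proves \eqref{morrey}, and also \eqref{Ylow} with $R=R_0$.

For $R\ge4R_0$ we put
\[
X(R):=\frac1R\int_{R/2}^{8R}\xi\,dr .
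\]
By \eqref{morrey}, both $X(R)$ and the mean of $\norm w^2$ over $[R/2,8R]$ are bounded. Moreover, $U$ is bounded in $H^1$ and in $L^4$ on every fixed ball.

\step{2}{Coercivity in the mean.}

Choose $C_0$ so large that $H+C_0\ge1$ for $r\ge R_0$, and so that Proposition~\ref{p_GN} gives $\norm{\nabla w}^2\le C(H+C_0)$ whenever $y$ is $\kappa/2$-subcritical. Put
\[
\eta:=\norm p^2+r^{-2}(H+C_0)>0 .
\]
We claim that
\begin{equation}\label{coerc}
X(R)\le\frac CR\int_{R/4}^{9R}\eta\,dr\qquad(R\ge4R_0).
\end{equation}
It suffices to show $\int_I\xi\le Ca$ with $a:=\int_{I^*}\eta$. Here $I$ is an interval of length $1$, and $I^*\subset[R_0,\infty)$ is the concentric interval of length $3$.

First let $a\le a_0$, where $a_0$ is a small constant. There is $r_1\in I$ with $\norm{p(r_1)}\le a^{1/2}\le\kappa$, so $y(r_1)$ is $\kappa$-subcritical. Since $(e^{-iKr}y)'=e^{-iKr}p$, the function $e^{-iKr}y(r)$ stays within $L^2$-distance $a^{1/2}$ of its value at $r_1$ for $r\in I$. By \eqref{open}, $y(r)$ is then $\kappa/2$-subcritical. Hence $\xi\le C\eta$ on $I$.

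Next let $a>a_0$. By \eqref{ode} we have $\ip{p'+iKp}w=r^{-2}\big(\norm{\nabla w}^2-4\int W(w)\big)$, that is,
\[
r^{-2}\norm{\nabla w}^2=2r^{-2}H-\ip{p'+iKp}{w}.
\]
Multiply by a nonnegative cutoff function that equals $1$ on $I$ and is supported in $I^*$, and integrate the term with $p'$ by parts. With \eqref{wp} we get
\[
\int_Ir^{-2}\norm{\nabla w}^2\le Ca+C\int_{I^*}\norm p\,(1+\norm p)\le C(a+a^{1/2})\le Ca .
\]
This proves \eqref{coerc}.

\step{3}{Tubes of bounded energy.}

For large $R$ choose a maximal $R^{-1/2}$-separated set of points $\omega_a\in\Sp$. Let $\Sigma_a$, $2\Sigma_a$ and $4\Sigma_a$ be the caps around $\omega_a$ with radii $R^{-1/2}$, $2R^{-1/2}$ and $4R^{-1/2}$. The $\Sigma_a$ cover $\Sp$, and the $4\Sigma_a$ have bounded overlap. Let $T_a:=\{r\omega:R\le r\le4R,\ \omega\in\Sigma_a\}$ and
\begin{gather*}
X_a:=\int_{R/2}^{8R}\!\int_{4\Sigma_a}\big(|p|^2+r^{-2}|\nabla w|^2\big),\qquad
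M_a:=\frac1R\int_{R/2}^{8R}\!\int_{4\Sigma_a}|w|^2,\\
I_a:=\int_{T_a}|U|^4\,dx=\int_R^{4R}\!\int_{\Sigma_a}r^{-2}|w|^4 .
\end{gather*}
Then
\begin{equation}\label{sums}
\sum_aX_a\le CRX(R),\qquad\sum_aM_a\le C .
\end{equation}
We claim that for all $\Lambda\ge1$ and $\eps>0$ there are $C_\Lambda$, $\delta>0$ and $R_1$ with the following property. If $R\ge R_1$ and $X_a\le\Lambda$, then
\begin{equation}\label{tube}
I_a\le C_\Lambda,\qquad\text{and}\qquad I_a\le\eps(X_a+M_a)\ \text{ if }M_a\le\delta .
\end{equation}

Take a cutoff function $\zeta$ on $\Sp$ that equals $1$ on $2\Sigma_a$, is supported in $4\Sigma_a$ and satisfies $|\nabla\zeta|\le CR^{1/2}$. By \eqref{ode}, the local fluxes $f_j(r):=\Im\int\zeta^2\overline{w_j}w_j'$ satisfy
\[
f_j'=r^{-2}\Im\int\overline{w_j}\,\nabla(\zeta^2)\cdot\nabla w_j .
\]
So their total variation on $[R/2,8R]$ is at most $C(M_aX_a)^{1/2}$. Since $|w'|\le C(|w|+|g|+|p|)$, the mean of $|f_j|$ over this interval is at most $C(M_a+\Lambda/R)$. Therefore
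\[
|f_j|\le C\alpha\ \text{ on }[R/2,8R],\qquad\alpha:=M_a+(\Lambda M_a)^{1/2}+\Lambda/R .
\]
Multiplying \eqref{flux} by $\zeta^2$ and integrating, we obtain on this interval
\begin{equation}\label{locmass}
\norm{\zeta w}^2\le C\big(\alpha+\norm{\zeta p}^2\big).
\end{equation}
Each subinterval of length $1$ contains a point where $\norm{\zeta p}^2\le\Lambda$, and $\norm{\zeta y}$ varies by at most $\int\norm{\zeta p}\le\Lambda^{1/2}$ on it. Hence $\norm{\zeta w}^2\le C_\Lambda$ on all of $[R/2,8R]$. The Gagliardo--Nirenberg inequality gives
\begin{equation}\label{lady}
\int\zeta^4|w|^4\le C\norm{\zeta w}^2\int_{4\Sigma_a}\big(|\nabla w|^2+R|w|^2\big).
\end{equation}
We multiply by $r^{-2}$ and integrate in $r$. We also use $\partial_rU-iKU=(p-U-2iK\gamma)/r$. On the larger tube $T_a^*:=\{r\omega:R/2\le r\le8R,\ \omega\in2\Sigma_a\}$ this yields
\begin{equation}\label{finite}
\int_{T_a^*}\big(|\nabla_\tau U|^2+|\partial_rU-iKU|^2+|U|^4\big)\le C_\Lambda .
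\end{equation}
This contains the first assertion in \eqref{tube}.

Next, $\sup_{T_a}|U|\to0$ as $R\to\infty$, uniformly among all solutions and all tubes with $X_a\le\Lambda$. Otherwise there would be solutions $U_n$, radii $R_n\to\infty$ and points $x_n$ in such tubes with $|U_n(x_n)|\ge c>0$. Rotate $x_n/|x_n|$ to $e_3$ and translate $x_n$ to the origin. The larger tubes then exhaust $\R^3$. By \eqref{finite} and elliptic regularity, a subsequence converges in $C^1_{\rm loc}$ to a nonzero solution of \eqref{H} that satisfies the hypothesis of Proposition~\ref{p_entire}\,(b). This is impossible.

Finally we estimate $I_a$. At the radii where $\norm{\zeta p}^2\le\alpha$ we use \eqref{locmass} and \eqref{lady}. At the other radii in $[R,4R]$, \eqref{locmass} gives
\[
r^{-2}\int_{\Sigma_a}|w|^4\le\sup_{T_a}|U|^2\,\norm{\zeta w}^2\le C\sup_{T_a}|U|^2\,\norm{\zeta p}^2 .
\]
Altogether $I_a\le C\alpha(X_a+M_a)+C\sup_{T_a}|U|^2X_a$. This proves \eqref{tube}.

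By \eqref{sums}, at most $C/\delta$ tubes have $M_a>\delta$. So for every $\Lambda\ge1$ and $\eps>0$, and all sufficiently large $R$,
\begin{equation}\label{light}
\sum_{X_a\le\Lambda}I_a\le\eps RX(R)+C_{\eps,\Lambda}.
\end{equation}

\step{4}{The action on the incoming wave.}

We claim that for every $\eps\in(0,1)$ there are $R_\eps$ and $C_\eps$ such that
\begin{equation}\label{key}
\Big|\int\beta\,\ell'\,dr\Big|\le C\eps X(R)+\frac{C_\eps}R
\end{equation}
for all $R\ge R_\eps$ and all Lipschitz functions $\beta$ supported in $[R,4R]$ with $|\beta|+R|\beta'|\le1$. Here $C$ is independent of $\eps$.

Write $X=X(R)$ and $\Lambda=\eps^{-2}$. By \eqref{sums}, the number $n$ of indices with $X_a>\Lambda$ is at most $C\eps^2RX$. We use \eqref{split} with $\rho=R$ and with a function $\chi$ that vanishes on the corresponding caps $\Sigma_a$. First,
\[
\Big|\int\beta\ell_1'\Big|=\Big|\int\beta'\ell_1\Big|\le C\eps X .
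\]

For the linear part of $\ell_2'$ put $F:=\Delta(\chi g)$ and $z:=e^{iKr}y$. Then $\norm F\le C+C\eps RX^{1/2}$ and $z'=2iKz+e^{iKr}p$. Hence
\[
\ip{\Delta w}{iK\chi\gamma}=\ip{\Delta\gamma}{iK\chi\gamma}+\ip z{iKF}=O(1)-\tfrac12\ip{z'-e^{iKr}p}F .
\]
We integrate the term with $z'$ by parts and recall that $X$ and the mean of $\norm z^2$ are bounded. This gives
\[
\Big|\int\frac\beta{r^2}\ip{\Delta w}{iK\chi\gamma}\Big|\le\frac CR+\frac CR\Big(X^{1/2}+\frac1R\Big)\norm F\le C\eps X+\frac CR .
\]

For the nonlinear part, note that $N(A)\cdot iKA=0$ for all $A\in\C^2$. Since $w'=iKw-2iK\gamma+p$ and $y'=iKy+p$, we have pointwise
\[
2N(w)\cdot iK\gamma=\big(N(w)-N(y)\big)\cdot p-\big(W(w)-W(y)\big)' .
\]
As $w-y=\gamma$ is bounded,
\[
|N(w)-N(y)|\le C(1+|w|^2),\qquad|W(w)-W(y)|\le C(1+|w|^3).
\]
Every point where $\chi>0$ lies in a cap $\Sigma_a$ with $X_a\le\Lambda$. So \eqref{light}, with $\eps^2$ in place of $\eps$, yields
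\[
J:=R^{-3}\int_R^{4R}\!\int_{\Sp}\chi|w|^4\le C\eps^2X+\frac{C_\eps}R .
\]
Another integration by parts and the Cauchy--Schwarz inequality now give
\begin{align*}
\Big|\int\frac\beta{r^2}\ip{N(w)}{iK\chi\gamma}\Big|
&\le\frac C{R^2}\int_R^{4R}\!\int_{\Sp}\chi\Big((1+|w|^2)|p|+\frac{1+|w|^3}R\Big)\\
&\le\frac CR+CJ^{1/2}\Big(X^{1/2}+\frac1R\Big)\le C\eps X+\frac{C_\eps}R .
\end{align*}
This proves \eqref{key}.

\step{5}{Decay of the defect.}

We show that
\begin{equation}\label{decay}
X(R)\le C/R\qquad(R\ge4R_0).
\end{equation}
Fix a small $\eps$, to be chosen below, and a number $R_1=2^{i_0}\ge\max\{4R_0,R_\eps\}$. Let $\beta_i(r)=\beta_0(2^{-i}r)\ge0$ be a smooth dyadic partition of unity with $\operatorname{supp}\beta_0\subset(1,4)$. Then $\beta_*:=\sum_{i\ge i_0}\beta_i$ vanishes for $r\le R_1$ and equals $1$ for $r\ge2R_1$. For a dyadic number $R\ge R_1$ define the weight
\[
\vartheta(r):=\begin{cases}r^{3/2}&\text{for }r\le R,\\ R^{3/2}(r/R)^{1/8}&\text{for }r\ge R.\end{cases}
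\]
Its logarithmic derivative $\lambda:=r\vartheta'/\vartheta$ takes the values $\frac32$ and $\frac18$. By Proposition~\ref{p_id}\,(b) we have $D'=2r^{-3}H+\ell'$, so
\[
(\vartheta D)'=\frac\vartheta r\Big(\lambda\norm p^2+(2-\lambda)\frac H{r^2}\Big)+\vartheta\ell' .
\]
We multiply by $\beta_*$ and integrate. Proposition~\ref{p_id}\,(c) shows that $\vartheta\ell'$ is integrable at infinity and that $\limsup_{r\to\infty}\vartheta D\le0$. The term $\int\beta_*'\vartheta D$ is bounded by a constant $C(R_1)$, by the local bounds from Step~1. Replacing $H$ by $H+C_0$ costs at most $C\int_1^\infty r^{-3/2}\,dr$. Therefore
\[
\int_{2R_1}^\infty\vartheta\,\eta\,\frac{dr}r\le C(R_1)+C\sum_{i\ge i_0}\Big|\int\beta_i\vartheta\,\ell'\,dr\Big|<\infty .
\]
By \eqref{coerc}, the sum $S:=\sum_{i\ge i_0}\vartheta(2^i)X(2^i)$ is then finite and obeys a bound of the same form. Using \eqref{key} we obtain
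\[
S\le C(R_1)+C\eps S+C_\eps\sum_{i\ge0}\vartheta(2^i)2^{-i}\le C(R_1)+C\eps S+C_\eps R^{1/2}.
\]
The constant in front of $\eps S$ is independent of $\eps$, $R_1$ and $R$. We choose $\eps$ so that this term can be absorbed. Then $R^{3/2}X(R)\le S\le CR^{1/2}$, and \eqref{decay} follows.

\step{6}{The Schr\"odinger limit.}

By \eqref{decay} and \eqref{sums} we have $\sum_aX_a\le C$. So \eqref{tube} applies to all tubes with one fixed $\Lambda$, and \eqref{light} gives $\int_{R\le|x|\le4R}|U|^4\le C$ for all large $R$. We now prove that
\begin{equation}\label{vanish}
\int_{R\le|x|\le4R}|U|^4\to0\quad\text{as }R\to\infty,\text{ uniformly in }U.
\end{equation}
By \eqref{tube} and \eqref{sums}, it suffices to show that $\max_aM_a\to0$ uniformly.

Assume the contrary. Then there are solutions $U_n$, radii $R_n\to\infty$ and caps with centres $\omega_n$ for which $M_a\ge\delta>0$. For $s>0$ and $x\in\R^2$ put
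\[
\Psi_n(s,x):=R_n^{-1/2}\,\big(e^{-iKr}w_n\big)\Big(R_ns,\ \exp_{\omega_n}\big(R_n^{-1/2}x\big)\Big).
\]
Define $A_n$ in the same way, with $(2iK)^{-1}(w_n'+iKw_n)$ in place of $w_n$. By \eqref{ode},
\begin{equation}\label{resc}
2iK\,\partial_sA_n+s^{-2}\big(\Delta_n\Psi_n+N(\Psi_n)\big)=0 .
\end{equation}
Here $\Delta_n$ is the Laplacian of a metric that converges smoothly on compact sets to the Euclidean one. The difference $A_n-\Psi_n$ is the rescaled version of $(2iK)^{-1}(p_n-2iK\gamma_n)$. It tends to $0$ in $L^2_{\rm loc}$, by \eqref{decay} and because $\gamma_n$ is bounded. From \eqref{decay} and the $L^4$ bound on shells we also get
\begin{equation}\label{limbd}
\limsup_{n\to\infty}\int_{s_0}^{2s_0}\!\int_{|x|\le L}\big(|\nabla_x\Psi_n|^2+|\Psi_n|^4\big)\,dx\,\frac{ds}{s^2}\le C
\end{equation}
for all $s_0,L>0$, with $C$ independent of $s_0$ and $L$.

By \eqref{resc}, any fixed mollification of $A_n$ in $x$ is bounded in $W^{1,4/3}_{\rm loc}$ as a function of $(s,x)$, and hence precompact in $L^2_{\rm loc}$. By \eqref{limbd}, mollifying $\Psi_n$ changes it by a uniformly small amount in $L^2_{\rm loc}$. Thus a subsequence of $\Psi_n$ converges in $L^2_{\rm loc}$, and by \eqref{limbd} also in $L^3_{\rm loc}$. The limit $\Psi$ is nonzero because $M_a\ge\delta$. Along a further subsequence, $\norm{p_n(R_ns)}\to0$ for almost every $s$. So \eqref{N} and \eqref{open} show that the pair of masses of $\Psi(s)$ lies in $\cM_{\kappa/2}$ for almost every $s$.

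In the variable $t=-1/s$, the limit solves
\[
2iK\,\partial_t\Psi+\Delta\Psi+N(\Psi)=0\qquad\text{on }(-\infty,0)\times\R^2 .
\]
It belongs to $L^\infty_tL^2_x$, and \eqref{limbd} becomes
\begin{equation}\label{NLSbd}
\int_{-2T}^{-T}\!\int_{\R^2}\big(|\nabla\Psi|^2+|\Psi|^4\big)\,dx\,dt\le C\qquad\text{for all }T>0 .
\end{equation}
We now use the standard local theory of the cubic Schr\"odinger equation in the plane \cite[Chapters 4 and 5]{Ca}, which applies componentwise. A solution in $L^\infty_tL^2_x\cap L^4_{t,x}$ on a compact time interval that lies in $H^1$ at one time is continuous in $H^1$ and has constant energy
\[
\mathcal H:=\int_{\R^2}\big(|\nabla\Psi|^2-2W(\Psi)\big).
\]
By subcriticality and \eqref{GN}, $\frac\kappa2\int|\nabla\Psi|^2\le\mathcal H\le C\int|\nabla\Psi|^2$. Letting $T\to\infty$ in \eqref{NLSbd} gives $\mathcal H=0$. Hence $\Psi=0$, a contradiction. This proves \eqref{vanish}.

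\step{7}{Summation over the shells.}

Put $a_i:=\norm U_{L^4(\Omega_i)}$. By \eqref{S} and Proposition~\ref{p_res},
\begin{equation}\label{seq}
a_i\le C2^{-i/4}+C\sum_{j\ge0}2^{-|i-j|/4}a_j^3 .
\end{equation}
Given $\eps>0$, \eqref{vanish} provides $j_0$ with $a_j^2\le\eps$ for $j\ge j_0$. The terms with $j<j_0$ are bounded by Step~1. The weights $v_i:=\min\{2^{i/5},T\}$, $T\ge1$, satisfy $v_i\le2^{|i-j|/5}v_j$. Hence
\[
\sup_iv_ia_i\le C(j_0)+C\eps\sup_iv_ia_i<\infty .
\]
We take $\eps$ small and let $T\to\infty$ to get $a_i\le C2^{-i/5}$. Inserting this into \eqref{seq} yields $a_i\le C2^{-i/4}$. The $L^\infty$ bound follows from elliptic regularity. This proves \eqref{bound} and Proposition~\ref{p_main}.\qed

\subsection*{Conclusion of the proof}

We prove (ii). The remaining assertions are the case $d=1$ with the trivial group, and the statement on \eqref{h} is the case $b=0$, $g_2=0$.

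By compactness of $\Sp$, every sufficiently small cap has $d$ pairwise disjoint images under $G$. Let $U$ be a $G$-invariant scattering solution with datum $tg$, $0\le t\le1$. By Proposition~\ref{p_id}\,(a), on such a cap $\Sigma$,
\[
\int_\Sigma|y_j|^2\le\frac1d\Big(\norm{g_j}+\frac{\norm p}{k_j}\Big)^2 .
\]
By \eqref{open}, all these solutions therefore satisfy \eqref{N} with one $\kappa$. Proposition~\ref{p_main} gives \eqref{bound}.

The only scattering solution with datum $0$ is $U=0$. Indeed, such a solution satisfies \eqref{N} for small $\kappa$ by Proposition~\ref{p_id}\,(a). By \eqref{Ylow} we have $E=-Y\le CR^{-2}$ on $[R,\infty)$. Proposition~\ref{p_id}\,(d) then gives $\int_{B_R}e\le C/R$ for all large $R$.

Let $\mathcal Z$ be the Banach space of $G$-invariant functions with finite norm $\sup_i2^{i/5}\norm U_{L^4(\Omega_i)}$. It embeds into $L^4$ and contains $\Phi_g$. By Proposition~\ref{p_res}, the map $U\mapsto\cR N(U)$ is continuous on $\mathcal Z$ and satisfies
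\[
\norm{\cR N(U)}_{L^4(\Omega_i)}\le C2^{-i/4}\norm U_{\mathcal Z}^3 .
\]
It also sends bounded sets to bounded sets of $W^{2,4/3}_{\rm loc}$, which embeds compactly into $L^4_{\rm loc}$. So it is a compact map on $\mathcal Z$.

By \eqref{bound}, the solutions of $U=t\Phi_g+\cR N(U)$ with $0\le t\le1$ lie in a fixed ball of $\mathcal Z$. Hence the pairs $(t,U)$ form a compact set. For $t=0$ the only solution is $U=0$. It has index $1$, since $\norm{\cR N(U)}_{\mathcal Z}\le C\norm U_{\mathcal Z}^3$. The continuation theorem of Leray and Schauder \cite{LS} now yields a connected set of solutions that joins $(0,0)$ to $t=1$.\qed

\section{Proof of Theorem~\ref{thm2}}\label{sec4}

Each single scattering solution with a $C^2$ datum satisfies \eqref{bound} with some constant. Indeed, $U\in L^4$ implies $a_i\to0$, and then Step~7 applies. So \eqref{bound} fails to be uniform on every tail of the sequence $(U_n)$. By Proposition~\ref{p_main}, for each $\kappa\in(0,1)$ every tail contains a solution that violates \eqref{N}.

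We take $\kappa=1/n$ and pass to a subsequence. This gives radii $r_n\ge n$ and caps $\Sigma_n$ of radius $1/n$ such that $\norm{p_n(r_n)}\le1/n$ and
\[
m^n:=\Big(\int_{\Sigma_n}|y_{n,1}(r_n)|^2,\ \int_{\Sigma_n}|y_{n,2}(r_n)|^2\Big)\notin\cM_{1/n}.
\]
By Proposition~\ref{p_id}\,(a) we may assume that $m^n\to m$, with $m_j\le\limsup\norm{g_{n,j}}^2$. If $m$ belonged to some $\cM_\kappa$, then \eqref{open} would give $m^n\in\cM_{\kappa/2}\subset\cM_{1/n}$ for large $n$. So $m$ is not subcritical. Since the $\gamma_n$ are bounded, replacing $y_n$ by $w_n$ does not change the limit. Finally, $\int_{\Sigma_n}|w_{n,j}(r_n)|^2=\int_{r_n\Sigma_n}|u_{n,j}|^2\,dS$. This proves the first assertion.

The degree argument at the end of Section~\ref{sec3} used subcriticality only to obtain \eqref{bound}. If $g$ admits no scattering solution, then \eqref{bound} therefore cannot hold uniformly for the solutions with data $tg$, $0\le t\le1$. This gives the required sequence.\qed

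\section{Proofs of the results in Section~\ref{sec2}}\label{sec5}

Two of the proofs use the stress tensor
\[
T_{lm}:=\partial_lU\cdot\partial_mU-\mathcal L\,\delta_{lm},\qquad
\mathcal L:=\tfrac12\big(|\nabla U|^2-|KU|^2\big)-W(U).
\]
For solutions of \eqref{H} we have $\dv T=0$ and $\frac12\Delta|U|^2=|\nabla U|^2-|KU|^2-4W(U)$. The latter identity gives
\begin{equation}\label{Lag}
\begin{gathered}
\mathcal L=\tfrac14\big(|\nabla U|^2-|KU|^2\big)+\tfrac18\Delta|U|^2=W(U)+\tfrac14\Delta|U|^2,\\
\tr T=e-\tfrac38\Delta|U|^2 .
\end{gathered}
\end{equation}
Let $\psi$ be a smooth, radially nonincreasing function that equals $1$ on $B_\rho$ and is supported in $B_{2\rho}$, obtained by scaling a fixed one. Testing $\dv T=0$ with $\psi(x)x$ yields the Pohozaev identity
\begin{equation}\label{Poh}
\int\psi\,e=\int(-r\psi')\,T_{rr}+\frac38\int|U|^2\Delta\psi ,
\end{equation}
where $T_{rr}=Tx\cdot x/|x|^2$.

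\subsection{Proof of Proposition~\ref{p_res}}

We use the usual dispersive argument for separated time intervals, as in \cite{KT}. It suffices to treat one component, with wave number $k$, and a function $F$ supported in $\Omega_j$. For $|i-j|<5$ the claim is the $L^{4/3}$--$L^4$ bound. Since the kernel is symmetric, duality reduces the other cases to $i\ge j+5$.

Write $x=(x',x_3)$. After covering $\Omega_i$ by a fixed number of sectors and rotating, we may restrict to $x\in\Omega_i$ with $|x'|\le x_3/2$. For $z\in\Omega_j$, the number $t=x_3-z_3$ is then comparable to $2^i$, and $|x'-z'|\le t$. Choose $\phi\in C_c^\infty(\R^2)$ with $\phi=1$ on the unit disc. We may replace the kernel by $G_t(x'-z')$, where
\[
G_t(x'):=\phi(x'/t)\,\frac{e^{ik\sqrt{t^2+|x'|^2}}}{4\pi\sqrt{t^2+|x'|^2}} .
\]
Clearly $|G_t|\le C/t$. The Fourier transform of $G_t$ at $q\in\R^2$ is
\[
\frac t{4\pi}\int_{\R^2}\frac{\phi(s)}{\sqrt{1+|s|^2}}\,e^{it(k\sqrt{1+|s|^2}-q\cdot s)}\,ds .
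\]
It is bounded uniformly in $t$ and $q$ by stationary phase, since the Hessian of the phase is positive definite. By interpolation, convolution with $G_t$ maps $L^{4/3}(\R^2)$ to $L^4(\R^2)$ with norm at most $Ct^{-1/2}$. H\"older's inequality in $x_3$ and $z_3$ now gives the operator bound
\[
C\,2^{i/4}\,2^{-i/2}\,2^{j/4}=C\,2^{-(i-j)/4}.\eqno\qed
\]

\subsection{Proof of Proposition~\ref{p_entire}}

(a) We may assume $x=0$. Insert the first expression for $\mathcal L$ from \eqref{Lag} into \eqref{Poh}, and move the Laplacian from $|U|^2$ onto $r\psi'$. For $\rho\ge1$ we obtain
\[
\int_{B_\rho}e\le C\int_{B_{2\rho}\setminus B_\rho}e,\qquad\text{hence}\qquad\int_{B_\rho}e\le\frac C{C+1}\int_{B_{2\rho}}e .
\]
Iteration proves (a). This is Widman's hole-filling argument \cite{Wi}.

(b) Put $P:=\partial_3U-iKU$ and $\nabla'=(\partial_1,\partial_2)$. The vector field $\mathcal J_l:=T_{l3}-iKU\cdot\partial_lU$ is divergence-free, and
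\[
\mathcal J_l=\partial_lU\cdot P\quad(l=1,2),\qquad\mathcal J_3=\tfrac12|P|^2-\tfrac12|\nabla'U|^2+W(U).
\]
By assumption $\mathcal J\in L^1(\R^3)$. An integrable divergence-free field has integral zero, so
\begin{equation}\label{Liou}
\int|P|^2=\int\big(|\nabla'U|^2-2W(U)\big).
\end{equation}

Next we test $\dv T=0$ with $\zeta_L(x)(x_1,x_2,0)$. Here $\zeta_L(x)=\zeta(x'/L,x_3/L^2)$, $L\ge1$, and $\zeta\in C_c^\infty(\R^3)$ equals $1$ near $0$. Let $A_L$ be the support of $\nabla\zeta_L$. Using the second expression for $\mathcal L$ in \eqref{Lag} and $|\partial_3U|\le|P|+C|U|$, we find
\[
\Big|\int\zeta_L\big(|\nabla'U|^2-2W(U)\big)\Big|\le C\int_{A_L}\big(|\nabla'U|^2+|P|^2+|U|^4+L^{-2}|U|^2\big).
\]
Since $|A_L|\le CL^4$, the last term is at most $C\norm U_{L^4(A_L)}^2$. The sets $A_L$ leave every compact set as $L\to\infty$, so the right-hand side tends to $0$. By \eqref{Liou}, $P=0$. Then $|U|$ is independent of $x_3$, and $U\in L^4$ forces $U=0$.\qed

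\subsection{Proof of Proposition~\ref{p_id}}

(a) Each component of $N(U)$ is a real multiple of the corresponding component of $U$. So $\Im(\overline{u_j}\nabla u_j)$ is divergence-free, and
\begin{equation}\label{zero}
\Im\int_{\Sp}\overline{w_j}w_j'=0 .
\end{equation}
Integrating \eqref{flux} gives $k_j(\norm{y_j}^2-\norm{g_j}^2)\le(\norm{y_j}+\norm{g_j})\norm{p_j}$, and (a) follows.

(b) By \eqref{ode}, $H'=-2\ip{\Delta w+N(w)}{w'}=2r^2\ip{w''+K^2w}{w'}$. Hence $E'=2r^{-3}H$. By \eqref{zero},
\[
\norm{w'}^2+\norm{Kw}^2=\norm{w'-iKw}^2=\norm{p-2iK\gamma}^2=\norm p^2-\ell+4\norm{Kg}^2 .
\]
Thus $E=D-\ell+4\norm{Kg}^2$. By \eqref{somm} and \eqref{herg}, the mean of $\xi$ over $[R,2R]$ tends to $0$ as $R\to\infty$. Moreover,
\[
\int_0^\infty r^{-2}\int_{\Sp}|w|^4\,dr=\norm U_{L^4}^4<\infty .
\]
So the means of $|D|$ and $|\ell|$ tend to $0$, and those of $E$ tend to $4\norm{Kg}^2$. The negative part of $r^{-3}H$ is integrable at infinity. Since $E'=2r^{-3}H$ and the means of $E$ converge, the positive part is integrable as well, and $E=4\norm{Kg}^2-Y$. This proves (b).

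(c) By \eqref{ode}, $|\ell'|\le C\norm g_{C^2}\,r^{-2}\big(\norm w+\int_{\Sp}|w|^3\big)$. By \eqref{somm}, the first term contributes at most $C_U/r$ to $\int_r^\infty|\ell'|$. The second contributes a multiple of
\[
\int_{|x|\ge r}\frac{|U|^3}{|x|}\,dx\le C\norm U_{L^4}^3\,r^{-1/4}.
\]
So $\ell$ has a limit at infinity, which is $0$ by the proof of (b). Finally, $Y(r)\ge-C\norm U_{L^4}^4/r$, and the bound for $D=\ell-Y$ follows.

(d) From $T_{rr}=\frac12\big(|\partial_rU|^2-|\nabla_\tau U|^2+|KU|^2\big)+W(U)$ and $r\partial_rU=w'-w/r$ we get
\[
\int_{|x|=r}T_{rr}\,dS=\frac12E-\frac12\Big(\frac{\norm w^2}r\Big)' .
\]
We insert this into \eqref{Poh} and integrate the second term by parts. Since $-r\psi'\ge0$, we obtain for $\rho\ge R$
\[
\int_{B_\rho}e\le CA\rho+C\rho^{-2}\int_{B_{2\rho}}e .
\]
The number $S:=\sup_{\rho\ge R}\rho^{-1}\int_{B_\rho}e$ is finite by \eqref{somm}, and $S\le CA+CR^{-2}S$. The claim follows if $\rho_0$ is large.\qed

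\subsection{Proof of Proposition~\ref{p_GN}}

Covering $\Sp$ by caps of radius $\kappa$ shows that $\norm y\le C$. Hence $\int|y|^4\le C(\norm{\nabla y}^2+1)$. Let $0<\eps<\kappa$ be small. Choose finitely many smooth functions $\chi_i\ge0$ with $\sum\chi_i^2=1$, each supported in a cap of radius $\eps$. We can arrange that the set $O$ where no $\chi_i$ equals $1$ has measure at most $\eps$. By averaging over $SO(3)$, we can rotate this partition so that $\int_O|y|^4\le\eps\int|y|^4$. Outside $O$ only one $\chi_i$ is nonzero, so
\[
\int W(y)\le\sum_i\int W(\chi_iy)+C\eps\int|y|^4 .
\]
Normal coordinates on a cap of radius $\eps$ distort the metric by a factor $1+O(\eps)$. For small $\eps$ the definition of $\cM_\kappa$ therefore applies to each $\chi_iy$ and gives
\[
2\int W(\chi_iy)\le(1-\kappa+C\eps)\norm{\nabla(\chi_iy)}^2+C\eps\int|\chi_iy|^4 .
\]
Since $\sum_i\norm{\nabla(\chi_iy)}^2\le\norm{\nabla y}^2+C_\eps\norm y^2$, we conclude that
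\[
2\int W(y)\le(1-\kappa+C\eps)\norm{\nabla y}^2+C_\eps ,
\]
with $C$ independent of $\eps$. Moreover, $|W(w)-W(y)|\le\eps|y|^4+C_\eps$ and $\norm{\nabla y}^2\le(1+\eps)\norm{\nabla w}^2+C_\eps$. For small $\eps$ this yields $2\int W(w)\le(1-\kappa/2)\norm{\nabla w}^2+C$, which is the assertion.\qed

\end{document}
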